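\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thmIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ind}{\mathop{\raisebox{-.3ex}{$\smile$}\kern-.64em\raisebox{.3ex}{$|$}\kern.36em}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
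\DeclareMathOperator{\Cb}{Cb}

\title{Forking and JSJ decompositions in torsion-free hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize forking independence in every nonabelian torsion-free hyperbolic group, over every set of parameters, in terms of relative cores and their JSJ decompositions. The criterion includes an acyclicity condition at each cyclic vertex. An example shows that this condition is also needed in free groups, where it corrects a criterion of Perin and Sklinos.
\end{abstract}

\section{Introduction}

Sela showed that torsion-free hyperbolic groups are stable \cite{Se8}. Each such group therefore carries a canonical notion of independence, forking independence, and one would like to read it off from the structure of the group. Throughout, \emph{hyperbolic} means nonabelian, torsion-free and hyperbolic.

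Perin and Sklinos \cite{PS1} solved this problem in two situations. The first is that of a free factor of a free group. The second is that of a hyperbolic group which is concrete over the parameter set $A$, meaning that it has neither a free splitting nor a floor structure relative to $A$. In \cite{PS2} they gave a criterion for arbitrary parameter sets in free groups, in terms of JSJ decompositions.

Here we make no assumption on the group $G$ or on the parameters. The role of the smallest free factor containing $A$ is played by the \emph{core} $C$ of $G$ relative to $A$, which is what remains once all floors relative to $A$ have been removed. Deleting the surface vertices from the JSJ decomposition of $C$ leaves a graph of groups $\cS$, the \emph{skeleton}. Given tuples $b$ and $c$, the skeleton embeds in the cores $K_b$ and $K_c$ relative to $Ab$ and $Ac$, and gluing along it produces a group $K_b*_\cS K_c$. Moreover $b$ partitions the edges of $\cS$ at each cyclic vertex $u$: two edges are in the same class if the JSJ decomposition of $K_b$ does not separate them. The partitions given by $b$ and $c$ define a bipartite graph $\cG_u(b,c)$, whose vertices are the classes and whose edges are the edges of $\cS$ at $u$. Our main result is the following.

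\begin{thmIntro}\label{Main}
Let $G$ be a hyperbolic group, let $A$ be a set of parameters in $G$, normalized as in Lemma \ref{Normalize}, and let $b,c$ be finite tuples from $G$. Then $b$ is independent from $c$ over $A$ if and only if
\begin{enumerate}
\item[(i)] the graph $\cG_u(b,c)$ is a forest for every cyclic vertex $u$ of the skeleton, and
\item[(ii)] $G$ and $K_b*_\cS K_c$ have the same core relative to $\langle A,b,c\rangle$.
\end{enumerate}
\end{thmIntro}

Precise definitions are in Section \ref{Statement}. The normalization replaces $A$ by a finite subset and adds two new free generators to $G$ and to $A$. It has no effect on independence.

Condition (i) is new even for free groups. The criterion of \cite{PS2} asks that certain subgraphs attached to $b$ and $c$, called blocks, have small \emph{pairwise} intersections. This does not exclude cycles of length four. Example \ref{Counter} gives tuples in a free group which satisfy that criterion and fork, so the ``if'' direction of the main theorem of \cite{PS2} fails as stated in arXiv:1801.07908. The induction in Section 4.2 of that paper needs each new block to have small intersection with the union of the earlier ones.

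The main difficulty in leaving free groups comes from floors with a surface. The type of such a floor need not be isolated, so the atomicity arguments of \cite{PS1,PS2} do not identify its nonforking extension. We do this in the following theorem.

\begin{thmIntro}\label{Amalgam}
Let $M$ be an elementary subgroup of $N_1$ and of $N_2$, all three groups being hyperbolic. Then $N_1$ is independent from $N_2$ over $M$ in $N_1*_MN_2$.
\end{thmIntro}

Floors also change the answer. In the setting of \cite{PS1}, two tuples which both involve a surface of the JSJ decomposition always fork. In general they may use different copies of that surface.

\begin{example}
Let $G=\langle x_1,y_1,x_2,y_2\mid [x_1,y_1]=[x_2,y_2]\rangle$, let $A=\{[x_1,y_1]\}$, and put $b=(x_1,y_1)$ and $c=(x_2,y_2)$. After normalization the core is $\langle x_1,y_1\rangle*\F_2$, with one surface. The skeleton has one edge and fundamental group $\langle A\rangle*\F_2$, and $K_b*_\cS K_c=G*\F_2$. So the two handles are independent over their common boundary.
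\end{example}

We use as black boxes Sela's theorems on stability, quantifier elimination, formal solutions and towers \cite{Se7,Se8}, and the description of types by cores due to Guirardel, Levitt and Sklinos \cite{GLS}. As in \cite{PS1,PS2}, the tuples lie in a finitely generated model. We do not describe forking between arbitrary tuples of a saturated model.

\paragraph{Outline of the proof.}
For Theorem \ref{Amalgam} we show that the type of a surface floor is definable over its base. By quantifier elimination it suffices to treat $\exists\forall$ formulas. We prove that such a formula holds of the floor exactly when every sufficiently nondegenerate solution of the surface equation can be made to satisfy it by $n$ Dehn twists. The point is that $n$ depends only on the formula, and not on its parameters or witnesses. This uniform version of Merzlyakov's theorem comes from a counting argument in the spirit of Dunwoody's accessibility theorem \cite{Dun}. Amalgams of towers were used earlier, for other purposes, in \cite{BS,KMS}.

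For Theorem \ref{Main} we attach a new copy of $C$ to each of $K_b$ and $K_c$ and amalgamate over it. This makes $b$ and $c$ independent over $C$. Under (i), each modular automorphism of $C$ is a product of one fixing the canonical base of $c$ and one fixing that of $b$, and this gives independence over $A$. That step follows the use of almost invariant sets in \cite{PS1,PS2}. It requires an extension of their atomicity theorem, which we prove with Perin's preretractions \cite{Per}. Conversely, a cycle in $\cG_u(b,c)$ yields an imaginary which is algebraic over $Ab$ and over $Ac$ but not over $A$. We conclude by stationarity, as in \cite{PS1,PS2}.

\section{Stability}

We use the usual forking calculus \cite{Pil}. The closures $\acl$ and $\dcl$ include imaginaries, and $[r]$ denotes the simultaneous conjugacy class of a tuple $r$.

\begin{fact}\label{Forking}
In a stable theory the following hold.
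\begin{enumerate}
\item If $b\ind_Ac$, then $\acl(Ab)\cap\acl(Ac)=\acl(A)$, and $\tp(bc/A)$ is determined by the types of $b$ and of $c$ over $\acl(A)$.
\item If $M\prec N$, then $b\ind_MN$ if and only if $\tp(b/N)$ is definable over $M$.
\item The canonical parameters of the definitions of $\tp(b/N)$ form a set $\Cb(b/N)\subset N^{eq}$ over which $b$ is independent from $N$. It is fixed pointwise by the automorphisms of $N$ preserving $\tp(b/N)$, and it is unchanged by nonforking extension.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{Se7,Se8}]\label{Sela}
A hyperbolic group $G$ is stable and equationally Noetherian. Every formula over $G$ is equivalent to a Boolean combination of $\exists\forall$ formulas over $G$.
\end{fact}

If $N$ is hyperbolic, then $N\prec N*\langle s\rangle$ by Fact \ref{Tarski} below. The automorphisms $s\mapsto gs$ show that $\tp(s/N)$ is invariant under translation by $N$. It is therefore the unique generic type, and it is definable over $\emptyset$ \cite{Poi}. So a basis of a free group $F$ is generic over $N$ in $N*F$.

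\begin{lemma}\label{Normalize}
Let $G$ be hyperbolic and $A\subset G$. There is a finite $A_0\subset A$ such that, for all tuples $b,c$ from $G$, we have $b\ind_Ac$ in $G$ if and only if $b\ind_{A'}c$ in $G*\F_2$, where $A'=\langle A_0\rangle*\F_2$.
\end{lemma}

\begin{proof}
Write each $a\in A$ as a word $w_a$ in generators of $G$. The system formed by the relations of $G$ and the equations $w_a(y)=a$ is equivalent to a finite subsystem, with coefficients in a finite set $A_0\subset A$. On its solution set each $w_a$ takes the single value $a$, so $A\subset\dcl(A_0)$. Finally, $\F_2$ is independent from $G$ over $\emptyset$.
\end{proof}

From now on $A$ is a finitely generated nonabelian subgroup of $G$.

\section{Trees and towers}

\subsection{Towers and cores}

We follow \cite{GLS}. A \emph{centered splitting} is a graph of groups with a vertex carrying the fundamental group $Q$ of a compact surface $\Sigma$, and with one edge for each boundary component, joining this vertex to another one. The surface is \emph{non-exceptional} if it is a once-punctured torus or if $\chi(\Sigma)\leq-2$.

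A group is a \emph{simple floor} over $M$ in either of two cases: it is $M*\Z$; or it has a centered splitting with $\Sigma$ non-exceptional and $M$ as its only other vertex group, and it retracts onto $M$ so that $Q$ has nonabelian image. A \emph{simple tower} is a finite succession of simple floors. Simple towers over hyperbolic groups are hyperbolic, and so are nonabelian retracts of hyperbolic groups.

\begin{fact}[Sela, Perin; see {\cite[Theorems 2.1 and 2.2]{GLS}}]\label{Tarski}
Let $M\leq N$ be hyperbolic groups. Then $M\prec N$ if and only if $N*F$ is a simple tower over $M$ for some finitely generated free group $F$, possibly trivial.
\end{fact}

More generally, $G$ is a \emph{floor relative to $A$} in either of two cases.
\begin{itemize}
\item $G=M*\Z$ with $A\leq M$.
\item $G$ has a centered splitting with $\Sigma$ non-exceptional and $A$ in a non-surface vertex group, and some homomorphism $Q\to G$ is a conjugation on each boundary subgroup, has nonabelian image, and is not an isomorphism onto a conjugate of $Q$.
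\end{itemize}
The base of the floor is $M$, respectively the free product of suitable conjugates of the non-surface vertex groups. Passing repeatedly to the base, one reaches a subgroup containing $A$ which is not a floor relative to $A$. It is a \emph{core} of $G$ relative to $A$.

\begin{fact}[{\cite[Theorem 2.5 and Remark 2.6]{GLS}}]\label{Types}
Let $G,G'$ be hyperbolic groups containing a finitely generated nonabelian group $B$. Then $B$ has the same type in $G$ and in $G'$ if and only if the identity of $B$ extends to an isomorphism between cores of $G$ and $G'$ relative to $B$.
\end{fact}

\begin{fact}[{\cite[Theorem 2.10]{GLS}}]\label{Universal}
There is a homogeneous group $\cU\succ G$, the union of an elementary chain of hyperbolic groups, in which every hyperbolic group elementarily equivalent to $G$ embeds elementarily.
\end{fact}

By these two facts, a core of $G$ relative to $B$ embeds elementarily in $\cU$ over $B$. \emph{We always regard cores as elementary subgroups of $\cU$.}

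\begin{lemma}\label{BaseChange}
\begin{enumerate}
\item If $M\prec N_1$ and $M\prec N_2$ are hyperbolic, then $N_1*_MN_2$ is a hyperbolic elementary extension of $N_1$ and of $N_2$.
\item A hyperbolic subgroup $K\prec\cU$ is malnormal in $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The floors of $N_1*F$ over $M$ can be attached to $N_2$ instead (compare \cite[Lemma 5.5]{KMS}). So $(N_1*_MN_2)*F$ is a simple tower over $N_2$, and Fact \ref{Tarski} applies. The case of $N_1$ is symmetric.

(2) Elements of $K$ which are conjugate in $\cU$ are conjugate in $K$. The centralizer in $\cU$ of a nontrivial element of $K$ is cyclic, and it lies in $K$ because roots are unique.
\end{proof}

\subsection{The JSJ decomposition of a core}\label{JSJ}

Let $C$ be a core relative to $A$, with Grushko decomposition $C=C_0*C_1*\dots*C_k$ relative to $A\leq C_0$. Since $C$ is not a floor, no factor is cyclic or the group of a closed surface with $\chi\leq-2$.

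Take the canonical cyclic JSJ decomposition of each $C_i$, relative to $A$ if $i=0$ \cite[Section 9]{GL2}. We modify it at exceptional surfaces. Cut each once-punctured Klein bottle along its unique nonseparating two-sided curve. Cut a closed surface with $\chi=-1$ into a once-punctured torus and a M\"obius band. In both cases we insert a cyclic vertex. Finally, declare pairs of pants and twice-punctured projective planes to be rigid. Let $\Lambda$ be the disjoint union of the resulting graphs of groups.

The graph $\Lambda$ is bipartite, with infinite cyclic edge groups. On one side are the \emph{cyclic} vertices, which carry maximal cyclic subgroups. On the other are the \emph{rigid} vertices and the non-exceptional \emph{surface} vertices, which carry nonabelian groups. The group $A$ lies in a rigid vertex group. In the Bass--Serre trees, a nontrivial element fixes two distinct edges only if they share a cyclic vertex.

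For an edge $\varepsilon$ at a cyclic vertex with group $\langle z\rangle$, let $\tau_\varepsilon$ be the twist by $z$ around $\varepsilon$. Let $\Mod(C)$ be generated by the $\tau_\varepsilon$, the Dehn twists along curves in the surfaces, and the inner automorphisms of $C_1,\dots,C_k$. Each generator is normalized to fix $A$ and extended by the identity on the other factors.

\begin{fact}[\cite{RS}, \cite{GL1}, {\cite[Section 1]{Se7}}, {\cite[Section 4]{Per}}]\label{Shortening}
\leavevmode
\begin{enumerate}
\item $\Mod(C)$ has finite index in the group of automorphisms of $C$ which fix $A$ and preserve each factor.
\item For each $i$ there are finite sets $W_i\subset C_i\setminus\{1\}$ and $\Phi_i\subset\mathrm{Hom}(C_i,C)$ with the following property. Every homomorphism $C_i\to C$, fixing $A$ if $i=0$, can be precomposed with an element of $\Mod(C)$ so that it kills an element of $W_i$ or becomes conjugate to an element of $\Phi_i$.
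\end{enumerate}
\end{fact}

Following \cite{Per}, call two homomorphisms $C_i\to C$ \emph{related} if they differ by a conjugation on each non-surface vertex group, both send each surface group to a nonabelian group, and both fix $A$ when $i=0$. This relation is definable over $A$.

\begin{lemma}\label{Preretraction}
A homomorphism $p:C_i\to C$ related to the inclusion is an automorphism of $C_i$ followed by a conjugation.
\end{lemma}

\begin{proof}
Since $C$ is not a floor relative to $A$, the map $p$ sends each surface group isomorphically onto a conjugate of itself. The same holds for the other vertex groups by hypothesis. Adjacent vertex groups intersect nontrivially and $C_i$ is malnormal, so after a conjugation we have $p(C_i)\leq C_i$. Write $G_v$ for the stabilizer of a vertex $v$ in the tree of $C_i$, and let $f(v)$ be the vertex with stabilizer $p(G_v)$. The map $f$ is $p$-equivariant and preserves orbits and adjacency.

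It is injective on the neighbours of a non-cyclic vertex $v$, since $p$ is injective on $G_v$ and distinct edges at $v$ have noncommuting stabilizers. Suppose that two neighbours $v,v'$ of a cyclic vertex $u$ have the same image. Then $v'=gv$, and since $p(G_v)=G_{f(v)}$ we may take $g\in\ker p$. The neighbours $u$ and $g^{-1}u$ of $v$ have the same image, so $g\in G_u$, whence $g=1$. Thus $f$ is injective.

At each vertex $v$, it induces an injection from the $G_v$-orbits of edges at $v$ to the $G_{f(v)}$-orbits of edges at $f(v)$. These finite sets have the same size, so $f$ is also surjective. As $p$ maps $G_v$ isomorphically onto $G_{f(v)}$ for every $v$, it is bijective.
\end{proof}

Let $\bar A$ consist of $A$ and the classes $[r]$, where $r$ runs over chosen generating tuples of the non-surface vertex groups of $\Lambda$. Let $\Aut^0(C)$ be the group of automorphisms which fix $\bar A$ and preserve each factor. It contains $\Mod(C)$ with finite index.

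Let $F$ be free on $t_1,\dots,t_k$, and let $\mu$ be the automorphism of $C*F$ which fixes $C_0*F$ and conjugates $C_i$ by $t_i$. We call $e\in C^{eq}$ \emph{unanchored} if $\mu(e)=e$ in $(C*F)^{eq}$. For instance, the conjugacy class of a tuple contained in one factor is unanchored. The next lemma extends \cite[Theorem 5.3]{PS1}.

\begin{lemma}\label{Orbits}
\begin{enumerate}
\item $\bar A\subset\acl(A)$.
\item The $\Aut^0(C)$-orbit of an unanchored imaginary is definable in $C$ over $\bar A$.
\item If $g\in C$ and $[g]\in\acl(A)$, then $g$ is conjugate into a factor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the homomorphisms $h:C_i\to C$ which are related to themselves, but not to any homomorphism killing an element of $W_i$. They form an $A$-definable set, which contains the inclusion by Lemma \ref{Preretraction}. Precomposing $h$ with an element of $\Mod(C)$ gives a related map. So by Fact \ref{Shortening}, the class $[h(r)]$ takes finitely many values on this set.

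(2) Write $e=f(y)$, where $y$ generates $C$ and $f$ is $\emptyset$-definable. Let $Y$ be the $\bar A$-definable set of endomorphisms of $C$ whose restriction to each factor is related to the inclusion. It contains $\Aut^0(C)$. For $h\in Y$, let $h^t$ be obtained by conjugating $h|_{C_i}$ by $t_i$ for each $i\geq1$. The generic type is definable over $\emptyset$. Hence the set of $e'$ such that $f(h^t(y))=e'$ for some $h\in Y$ and generic $t$ is definable over $\bar A$.

To compute this set, take for $t$ the basis of $F$. By Lemma \ref{Preretraction} there are $\sigma\in\Aut^0(C)$ and $g_i\in C$, with $g_0=1$, such that $h=g_i\sigma(\cdot)g_i^{-1}$ on $C_i$. Then $h^t=\nu\mu\sigma$, where $\nu$ fixes $C$ and sends $t_i$ to $t_ig_i$. Extended by the identity on $F$, the automorphism $\sigma$ commutes with $\mu$. So $f(h^t(y))=\nu\sigma\mu(e)=\sigma(e)$, and the set is the orbit of $e$.

(3) As $\mu$ fixes $A$, it preserves $\acl(A)\subset C^{eq}$, so $\mu(g)$ is conjugate into $C$. By normal forms in $C*F$, this happens only if $g$ is conjugate into a factor.
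\end{proof}

\subsection{Statement of the main result}\label{Statement}

The \emph{skeleton} $\cS$ is obtained from $\Lambda$ by deleting the surface vertices and the edges at them. Let $S_0,\dots,S_l$ be the fundamental groups of its components, with $A\leq S_0$.

\begin{lemma}\label{Skeleton}
Let $K\prec\cU$ be a hyperbolic group containing $A$. Each $S_j$ lies in a unique conjugate of $K$, and $S_0\leq K$. If $K$ is a core relative to a finitely generated group containing $A$, then each $S_j$ is conjugate into a factor of $K$.
\end{lemma}

\begin{proof}
We have $\bar A\subset\acl(A)\subset K^{eq}$, so each vertex group of $\cS$ is conjugate into $K$. Adjacent vertex groups intersect nontrivially and $K$ is malnormal. Hence all vertex stabilizers in the tree of $S_j$ lie in one conjugate of $K$, which then contains $S_j$. For $j=0$ this conjugate contains $A$, so it is $K$.

If $K$ is a core, Lemma \ref{Orbits}(3) applied to $K$ shows that every element of a vertex group of $\cS$ is conjugate into a factor. Each such vertex group is finitely generated, so it is itself conjugate into a factor. The same argument by malnormality finishes the proof.
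\end{proof}

We thus have embeddings $S_j\to K$, well defined up to conjugation in $K$.

\begin{definition}
For two such groups $K$ and $K'$, let $K*_\cS K'$ be the fundamental group of the graph of groups with two vertices carrying $K$ and $K'$, and $l+1$ edges carrying $S_0,\dots,S_l$. We take the edge $S_0$ as maximal tree, so that $K$ and $K'$ are subgroups containing the same copy of $A$.
\end{definition}

Let $K_b$ be a core of $G$ relative to $\langle A,b\rangle$. Let $\Lambda_b$ be the disjoint union of the canonical cyclic JSJ decompositions of its factors, relative to $\langle A,b\rangle$ and to the vertex groups of $\cS$.

There is a natural map $\cS\to\Lambda_b$. A rigid vertex group of $\cS$ is nonabelian, so it fixes a unique vertex in the trees of $\Lambda_b$, and that vertex is rigid. Now let $u$ be a cyclic vertex of $\cS$. If its group is the stabilizer of a cyclic vertex of $\Lambda_b$, we send $u$ to that vertex, and the edges at $u$ go to edges. Otherwise no nontrivial element of this group fixes an edge, so $u$ and all the edges at $u$ go to a single vertex.

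\begin{definition}
Two edges of $\cS$ at $u$ are \emph{tied by $b$} if they have the same image in $\Lambda_b$. The graph $\cG_u(b,c)$ has a vertex for each class of edges at $u$ tied by $b$, and a vertex for each class tied by $c$. Each edge of $\cS$ at $u$ gives an edge of $\cG_u(b,c)$ joining its two classes. A double edge counts as a cycle.
\end{definition}

\begin{theorem}\label{MainPrecise}
Let $A$ be a finitely generated nonabelian subgroup of a hyperbolic group $G$, and let $b,c$ be finite tuples from $G$. Choose any cores $C,K_b,K_c\prec\cU$ as above, and put $D=K_b*_\cS K_c$. Then $b\ind_Ac$ if and only if
\begin{enumerate}
\item[(i)] every $\cG_u(b,c)$ is a forest, and
\item[(ii)] some isomorphism between cores of $G$ and $D$ relative to $\langle A,b,c\rangle$ is the identity on $A$, $b$ and $c$.
\end{enumerate}
\end{theorem}

If $A\prec G$, then $\cS$ is a single vertex, (i) is vacuous and $D=K_b*_AK_c$. If $G$ is free, the cores are the smallest free factors containing $A$, $Ab$ and $Ac$.

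\section{Proving independence}

\subsection{A special case: independence over a model}

Fix a hyperbolic group $M$ and a simple floor over $M$ with surface $\Sigma$ and surface group $Q$. Let $N\succ M$ be hyperbolic, and let $H$ be the simple floor obtained by attaching $\Sigma$ to $N$ along the same curves. Let $x$ consist of generators of $Q$ and the stable letters.

\begin{proposition}\label{Floor}
The type of $x$ over $N$ in $H$ is definable over $M$.
\end{proposition}

A \emph{solution} in a group $\Gamma\geq N$ is a homomorphism $h:H\to\Gamma$ which is the identity on $N$. We identify it with $h(x)$. All the formulas constructed below have parameters in $M$ and do not depend on $N$.

\paragraph{Twists.}
Choose two-sided curves $\alpha,\beta$ which fill $\Sigma$, are not peripheral, and do not bound M\"obius bands. One may take for $\beta$ the image of $\alpha$ under a high power of a pseudo-Anosov map. Let $\iota$ be their intersection number, and let $T_\alpha,T_\beta$ be the dual $H$-trees. In each tree, distinct edges have noncommuting stabilizers. The lifts of $\alpha$ and $\beta$ separate any two boundary lines of the universal cover, and they cross every nonperipheral closed geodesic. Hence
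\begin{equation}\label{Fill}
\text{a subgroup of $H$ elliptic in both $T_\alpha$ and $T_\beta$ is conjugate into $N$.}
\end{equation}

Let $\zeta_1,\dots,\zeta_r\leq M$ be the maximal cyclic subgroups containing the attaching curves, chosen to be equal whenever they are conjugate. Form $\hat Q$ by amalgamating a copy $\hat\zeta_i$ of $\zeta_i$ to the $i$-th boundary subgroup of $Q$, for each $i$. The $\hat\zeta_i$ form a malnormal family in $\hat Q$. The group $H$ has a splitting with two vertices $N$ and $\hat Q$, and edges $e_i$ identifying $\zeta_i$ with $\hat\zeta_i$.

Let $h$ be a solution and $\gamma\in\{\alpha,\beta\}$. If $d$ commutes with $h(\gamma)$, we can twist $h$ by $d$ along $\gamma$, obtaining a solution $h^d$. For an amalgam this conjugates by $d$ the side not containing $N$. For an HNN extension it multiplies the stable letter by $d$. Similarly, given elements $d^{(i)}$ commuting with $\zeta_i$, we twist along the boundary by replacing $e_i$ with $d^{(i)}e_i$.

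We twist in a fixed order. Step 1 is along $\gamma_1=\alpha$, step 2 is along $\gamma_2=\beta$, and step 3 is along the boundary. Step $j\geq4$ is along $\gamma_j$, which is $\alpha$ for even $j$ and $\beta$ for odd $j$. A \emph{$j$-twist} of $h$ in $\Gamma$ is a solution obtained by the first $j$ steps, with arbitrary twisting elements in $\Gamma$. This is a definable relation. The groups $\langle\alpha\rangle$, $\langle\beta\rangle$ and $\zeta_i$ are their own centralizers in $H$, so
\begin{equation}\label{Auto}
\text{every $j$-twist in $H$ of the identity of $H$ is an automorphism fixing $N$.}
\end{equation}

\paragraph{Good solutions.}
There is a formula $\theta$, true of the identity of $H$, which implies the following properties of a solution $h$.
\begin{enumerate}
\item[(a)] If $g\in\hat Q$ is elliptic in $T_\beta$ and hyperbolic in $T_\alpha$, then the stabilizers of two consecutive edges of its axis have noncommuting images under $h$.
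\item[(b)] Neither $h(\alpha)$ nor $h(\beta)$ commutes with a conjugate of any $\zeta_i$.
\item[(c)] Neither $h(\alpha)$ nor $h(\beta)$ is an $m$-th power with $2\leq m\leq\iota$.
\end{enumerate}
Only (a) needs comment. The group $\hat Q$ acts on a tree of copies of the universal cover of $\Sigma$. Cut this space along the geodesic lifts of $\alpha$ and $\beta$. There are finitely many orbits of regions. Each region is a compact polygon, or has a conjugate of some $\hat\zeta_i$ as stabilizer, acting freely on its sides with finitely many orbits. By convexity, the two edges in (a) correspond to lifts of $\alpha$ bounding a common region. Up to conjugation, their stabilizers are thus generated by $\alpha'$ and $z\alpha''z^{-1}$. Here $(\alpha',\alpha'')$ comes from a finite list, $z$ stabilizes the region, and $z\neq1$ if $\alpha'=\alpha''$. To get a single formula, let $z$ range over the centralizer of the image of the corresponding boundary element.

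Let $X_n$ be the definable set of solutions all of whose $j$-twists, for $0\leq j\leq n$, satisfy $\theta$. By \eqref{Auto}, the identity belongs to $X_n(H)$.

\paragraph{Formal twists.}
An \emph{extension of centralizers} of $\Gamma$ is a group $\Gamma*_P(P\times\langle a\rangle)$, where $P$ is the centralizer of a nontrivial element. Iterated extensions of centralizers of a hyperbolic group $N$ are CSA (maximal abelian subgroups are malnormal), and they are discriminated by their retractions onto $N$ \cite{BMR}. We need the following case of Sela's generalization of Merzlyakov's theorem. See \cite[Section 2]{Se7}, and \cite{Hei} for a detailed proof; the case of free groups is in \cite{Se2}.

\begin{fact}\label{Formal}
Let $\Gamma$ be obtained from a hyperbolic group $N$ by successively extending cyclic centralizers $P_j$ to groups $P_j\times\langle a_j\rangle$. Let $w$ be a tuple in $\Gamma$ and $\eta$ an existential formula. Suppose that $N\models\eta(\rho(w))$ for every retraction $\rho:\Gamma\to N$. Then $\eta(w)$ holds in a \emph{closure} of $\Gamma$, that is, in a group built in the same way with each $P_j\times\langle a_j\rangle$ replaced by a finite index overgroup $P_j\times\langle a_j'\rangle$.
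\end{fact}

Let $h\in X_n(N)$. A \emph{formal twist} of $h$ is a sequence of solutions $h_j:H\to\Gamma_j$, for $0\leq j\leq n$, built from $\Gamma_0=N$ and $h_0=h$ as follows.
\begin{itemize}
\item For $j\neq3$, let $P_j$ be the centralizer of $h_{j-1}(\gamma_j)$. Put $\Gamma_j=\Gamma_{j-1}*_{P_j}(P_j\times\langle a_j\rangle)$ and $h_j=h_{j-1}^{d_j}$, for some $d_j\in P_j\times\langle a_j\rangle$ outside $P_j$.
\item For $j=3$, extend the centralizer of each of the distinct groups $\zeta$ among the $\zeta_i$ by a letter $a_\zeta$. Choose $d_\zeta\in\zeta\times\langle a_\zeta\rangle$ outside $\zeta$, and twist $e_i$ by the power $d^{(i)}=(d_{\zeta_i})^i$.
\end{itemize}
A retraction $\Gamma_j\to N$ carries $h_j$ to a $j$-twist of $h$ in $N$. Therefore $h_j$ satisfies (b) and (c) in $\Gamma_j$.

For $j\neq3$, let $\cT_j$ be the Bass--Serre tree of the amalgam defining $\Gamma_j$. There is an $h_j$-equivariant simplicial map from the barycentric subdivision of $T_{\gamma_j}$ to $\cT_j$, which sends midpoints to abelian vertices. It does not fold at midpoints, since $d_j\notin P_j$. On each vertex stabilizer, $h_j$ is conjugate to $h_{j-1}$. Hence
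\begin{equation}\label{Fold}
\text{two adjacent edges of $T_{\gamma_j}$ fold only if their stabilizers have commuting $h_{j-1}$-images.}
\end{equation}

\begin{lemma}\label{Injective}
In a formal twist, $P_1$ is cyclic, each $\zeta_i$ is its own centralizer in $\Gamma_2$, and $P_j=\langle h_{j-1}(\gamma_j)\rangle$ for $j\neq1,3$. For $j\geq3$ the map $h_j$ is injective, and for $j\geq4$ the tree $T_{\gamma_j}$ embeds in $\cT_j$.
\end{lemma}

\begin{proof}
The group $P_1$ is a centralizer in $N$, so it is cyclic. Let $g\in\hat Q$ be nontrivial and elliptic in $T_\beta$. If $g$ is elliptic in $T_\alpha$, it is conjugate into $N$ by \eqref{Fill}. Otherwise $h_1(g)$ is hyperbolic in $\cT_1$, by (a) and \eqref{Fold}. In both cases $h_1(g)\neq1$. So $h_1$ is injective on the vertex groups of the splitting of $\hat Q$ along $\beta$. By \eqref{Fold}, the tree of this splitting embeds in $\cT_2$, and $h_2$ is injective on $\hat Q$.

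By (b), no nontrivial element of $\zeta_i$ is conjugate into $P_1$ or $P_2$, so the centralizer of $\zeta_i$ does not grow. Thus $\Gamma_3$ is a tree of groups with center $\Gamma_2$ and leaves $\zeta\times\langle a_\zeta\rangle$. Write an element of $H\setminus N$ as a reduced loop $n_0\,e_iq\bar e_{i'}\,n_1\cdots$. Its image under $h_3$ is
\[ n_0\,d^{(i)}\,h_2(e_iq\bar e_{i'})\,(d^{(i')})^{-1}\,n_1\cdots. \]
Suppose $\zeta_i=\zeta_{i'}$ and $h_2(e_iq\bar e_{i'})\in\zeta_i$. Injectivity on $\hat Q$ gives $\hat\zeta_i=q\hat\zeta_{i'}q^{-1}$, so $i=i'$ and $q\in\hat\zeta_i$. This is excluded, as the loop is reduced. Suppose next that the loop contains $\bar e_{i'}n'e_i$ with $n'\in\zeta_i=\zeta_{i'}$. Then $i\neq i'$, so $(d^{(i')})^{-1}n'd^{(i)}$ lies in a leaf group but not in $\zeta_i$. After merging such syllables, the image is a reduced word. So $h_3$ is injective. By induction and \eqref{Fold}, for $j\geq4$ the tree $T_{\gamma_j}$ embeds in $\cT_j$ and $h_j$ is injective.

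For $j=1$ and $j\geq4$, the element $h_j(\gamma_{j+1})$ is therefore hyperbolic in $\cT_j$, with translation length $2\iota$. The same holds for $h_2(\alpha)$ in $\cT_2$. The centralizer of such an element is cyclic, by acylindricity, and translation lengths in these trees are even. By (c), the element generates its centralizer. Finally, $h_3(\alpha)$ is conjugate to $h_2(\alpha)$, whose centralizer does not grow in step 3, by (b).
\end{proof}

The next proposition is the key step. The integer $n$ in it does not depend on the tuple $w$.

\begin{proposition}\label{Uniform}
For every existential formula $\eta$ there is an integer $n$ with the following property, for all $N$, all $h\in X_n(N)$ and all tuples $w$ in $H$. If $N\models\eta(h'(w))$ for every $n$-twist $h'$ of $h$ in $N$, then $H\models\eta(w)$.
\end{proposition}

\begin{proof}
After adding variables, $\eta$ is a disjunction of systems, each consisting of inequations $y\neq1$ and at most $t$ equations $yy'=y''$. We take $n=2t+6$.

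Apply Fact \ref{Formal} to the formal twist whose twisting elements are the new letters. By Lemma \ref{Injective}, applied one step at a time, the closure is again the group of a formal twist. So there is a formal twist for which one of the systems, with coefficients $h_n(w)$, has a solution in $\Gamma_n$. Fix this solution.

\emph{Step 1: a splitting of $\Gamma_n$.} For $j\geq3$ put $H_j=h_j(H)$, and let $E_{j+1}$ be the extension $H_j*_{P_{j+1}}(P_{j+1}\times\langle a_{j+1}\rangle)$. By Lemma \ref{Injective} we have $\Gamma_{j+1}=\Gamma_j*_{H_j}E_{j+1}$, and $H_{j+1}\leq E_{j+1}$. Thus
\[ \Gamma_n=\Gamma_3*_{H_3}E_4*_{H_4}E_5*\dots*_{H_{n-1}}E_n. \]
In the Bass--Serre tree, give height $j$ to the vertices of type $E_j$ and height $3$ to those of type $\Gamma_3$. The coefficients fix the vertex $o$ stabilized by $E_n$. Each equation $gg'=g''$ satisfied by our solution determines the median of $o,go,g''o$. There are at most $t$ such medians, so we can choose $j$ with $3\leq j\leq n-3$ such that none has height $j+1$ or $j+2$.

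Collapse to the splitting
\[ \Gamma_n=\Gamma_j*_{H_j}I*_{H_{j+2}}J,\qquad I=\langle E_{j+1},E_{j+2}\rangle,\quad J=\langle E_{j+3},\dots,E_n\rangle. \]
Call the vertices of its tree \emph{low}, \emph{middle} or \emph{high}, according as they have type $\Gamma_j$, $I$ or $J$. The vertex $o$ is high, and none of our medians is a middle vertex. Let $m$ be the middle vertex stabilized by $I$. A \emph{crossing} is a segment of length two joining a low vertex to a high one.

\emph{Step 2: the stabilizer of a crossing through $m$ is conjugate in $I$ into $N$.} Up to conjugation in $I$, this stabilizer is $h_{j+2}(L)$ for some $L\leq H$, and it is also conjugate in $I$ into $H_j$. It is then elliptic in $\cT_{j+2}$, so $L$ is elliptic in $T_{\gamma_{j+2}}$. Hence $h_{j+2}(L)$ is conjugate in $I$ to $h_{j+1}(L)$. Applying a retraction $I\to E_{j+1}$, we see that $h_{j+1}(L)$ is conjugate in $E_{j+1}$ into $H_j$. So $L$ is also elliptic in $T_{\gamma_{j+1}}$. By \eqref{Fill} it is conjugate into $N$, and $h_{j+2}$ is the identity on $N$.

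\emph{Step 3: lifting the solution.} Put $\Gamma^{\lo}=\langle\Gamma_j,I\rangle=\Gamma_{j+2}$ and $\Gamma^{\hi}=\langle I,J\rangle$. The abstract amalgam $\tilde\Gamma=\Gamma^{\lo}*_N\Gamma^{\hi}$ maps onto $\Gamma_n$. We lift our solution to $\tilde\Gamma$.

By Step 2, each orbit of crossings has a representative through $m$ whose stabilizer lies in $N$. We can therefore assign equivariantly to each crossing a coset $fN$ such that $fm$ is its middle vertex. For $g\in\Gamma_n$, let $f_1,\dots,f_{2p}$ represent the cosets of the successive crossings in $[o,go]$. In the product
\[ g=f_1\cdot(f_1^{-1}f_2)\cdot(f_2^{-1}f_3)\cdots(f_{2p}^{-1}g) \]
the factors lie alternately in $\Gamma^{\hi}$ and $\Gamma^{\lo}$. Indeed, the middle vertices of the crossings cut $[o,go]$ into portions which alternately avoid low and high vertices. Moreover $\Gamma^{\hi}$ is the stabilizer of the component of $m$ in the complement of the low vertices, and symmetrically for $\Gamma^{\lo}$. Let $\tilde g$ be the same product read in $\tilde\Gamma$. It is a lift of $g$, and it does not depend on the representatives, because $N$ is amalgamated. If $g\in J$, then $\tilde g=g\in\Gamma^{\hi}$.

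Suppose that $gg'=g''$ and that the median of $o,go,g''o$ is not a middle vertex. Then every crossing in this tripod which lies on one of its sides lies in a single leg. In $\tilde g\tilde g'$, the factors coming from the leg towards $go$ cancel. The two factors at the median are read in the same group, $\Gamma^{\hi}$ or $\Gamma^{\lo}$ according to the type of the median, and their product is the corresponding factor of $\tilde g''$. So $\tilde g\tilde g'=\tilde g''$. The lifts thus satisfy the equations. They satisfy the inequations because their projections do. Hence $\tilde\Gamma\models\eta(h_n(w))$.

\emph{Step 4: returning to $H$.} The group $\Gamma^{\hi}$ is an iterated extension of centralizers of $H_j$. By induction on the steps, any retraction $\rho:\Gamma^{\hi}\to H_j$ satisfies $\rho h_n=h_j\sigma$, where $\sigma\in\Aut(H)$ is a product of Dehn twists. The same holds at each intermediate step, so none of the centralizers extended in $\Gamma^{\hi}$ meets a conjugate of $N$. Since $N$ is malnormal in $H$, it is therefore malnormal in $\Gamma^{\hi}$.

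It follows that nontrivial elements of $\Gamma_i$ have the same centralizer in $\Gamma_i$ and in $\Gamma_i*_N\Gamma^{\hi}$. So $\tilde\Gamma$ is also an iterated extension of centralizers of $H_j$. Choose a retraction $\tilde\Gamma\to H_j$ which preserves our finitely many inequations. It gives $H\models\eta(\sigma(w))$ for some automorphism $\sigma$, and so $H\models\eta(w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Floor}]
By Fact \ref{Sela} it suffices to treat a formula $\varphi(x,y)=\exists v\,\neg\eta(x,y,v)$ over $M$ with $\eta$ existential. Regard the parameters of $\eta$ as further free variables, and take $n$ from Proposition \ref{Uniform}. Let $\delta(y)$ be the formula over $M$ which says:
\[ \text{every $h\in X_n$ has an $n$-twist $h'$ such that $\varphi(h'(x),y)$.} \]
We claim that for $y$ in $N$ we have $H\models\varphi(x,y)$ if and only if $N\models\delta(y)$.

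If $N\models\delta(y)$, then $H\models\delta(y)$. Take for $h$ the identity. By \eqref{Auto}, $h'$ is an automorphism fixing $N$, so $H\models\varphi(x,y)$.

Conversely, suppose $H\models\neg\eta(x,y,v)$ for some $v$, and let $h\in X_n(N)$. By Proposition \ref{Uniform}, some $n$-twist $h'$ of $h$ satisfies $N\models\neg\eta(h'(x),y,h'(v))$. So $N\models\delta(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Amalgam}]
Replacing $N_1$ by $N_1*F$, we may assume that there are simple floors $M=M_0<\dots<M_s=N_1$. The groups $M_i*_MN_2$ form an elementary chain, and $M_i\prec M_i*_MN_2$, by Lemma \ref{BaseChange}. Each $M_{i+1}$ is independent from $M_i*_MN_2$ over $M_i$. For a surface floor this is Proposition \ref{Floor}, and for a free floor it follows from genericity. Transitivity gives $N_1\ind_MN_2$.
\end{proof}

\subsection{Proof of independence in the general case}

We return to the notation of Section \ref{Statement}. Let $C'$ be a new copy of $C$, and put
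\[ N_b=C'*_\cS K_b,\qquad N_c=C'*_\cS K_c,\qquad \Omega=N_b*_{C'}N_c. \]

\begin{lemma}\label{Models}
Let $K\prec N\prec\cU$ be hyperbolic groups containing $A$. Then both $K$ and $C'$ are elementary in $C'*_\cS K$, which is hyperbolic and elementary in $C'*_\cS N$. Moreover $D\prec\Omega$.
\end{lemma}

\begin{proof}
The group $C'*_\cS K$ is obtained from $K$ by attaching the surfaces of $\Lambda$ and $k$ free generators. Each surface group has a homomorphism to $\cU$ with nonabelian image which sends the boundary elements to conjugates of their attaching curves, namely its inclusion in $C$. As $K\prec\cU$, it also has one to $K$. So $C'*_\cS K$ is a simple tower over $K$. Since $C'*_\cS N=(C'*_\cS K)*_KN$, Lemma \ref{BaseChange} gives $C'*_\cS K\prec C'*_\cS N$.

By symmetry $C'\prec C'*_\cS C$. Choose $N$ containing both $C$ and $K$. Then $C'$ and $C'*_\cS K$ are both elementary in $C'*_\cS N$, so $C'\prec C'*_\cS K$.

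Finally, sliding edges shows that $\Omega$ is obtained from $D$ by attaching the same surfaces and free generators. So $\Omega$ is a simple tower over $D$. It is hyperbolic by Lemma \ref{BaseChange}, hence so is its retract $D$, and $D\prec\Omega$.
\end{proof}

\begin{proposition}\label{Independence}
If every $\cG_u(b,c)$ is a forest, then $b\ind_Ac$ in $D$.
\end{proposition}

\begin{proof}
We work in $\Omega$ and write $C$ for $C'$. By Theorem \ref{Amalgam} we have $b\ind_Cc$.

\emph{Step 1: extending automorphisms.} Let $\sigma\in\Aut(C)$ and $\tau\in\Aut(K_b)$ fix $A$. Suppose that for each $j$ they restrict, up to conjugation, to the same automorphism of $S_j$. For $j=0$ the conjugation is trivial, since $A$ is nonabelian. Then $\sigma$ and $\tau$ extend to a common automorphism of $N_b$: one multiplies each stable letter on both sides by the conjugating elements.

Let $U_b\leq\Aut^0(C)$ be the group of automorphisms which extend to $N_b$ fixing $b$, and define $U_c$ likewise. Let $\Mod_0$ be the normal subgroup of $\Mod(C)$ consisting of the elements which act on every $S_j$ by a conjugation. Taking $\tau$ to be the identity shows that $\Mod_0\leq U_b\cap U_c$. The quotient $\Mod(C)/\Mod_0$ is abelian, and it is generated by the $\tau_\varepsilon$ with $\varepsilon$ in $\cS$.

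Let $B$ be a class of edges at $u$ tied by $b$. We claim that $\tau_B=\prod_{\varepsilon\in B}\tau_\varepsilon$ lies in $U_b$. If $B$ is collapsed in $\Lambda_b$, it consists of all the edges of $\cS$ at $u$, and $\tau_B\in\Mod_0$. Otherwise $B$ maps to an edge $f$ of $\Lambda_b$. It is the full preimage of $f$ in $\cS$, because distinct cyclic vertex groups of $\Lambda$ are not conjugate in $C$, hence not in $\cU$. Let $\tau$ be the twist of $K_b$ around $f$ by the generator of the group of $u$, normalized to fix $A$ and $b$. Up to conjugation, its restriction to $S_j$ is the product of the twists around the preimages of $f$. So $\tau_B$ and $\tau$ extend together, as claimed.

Consider the free abelian group on the edges of a finite forest. Removing leaves one at a time shows that it is generated by the sums of the edges at each vertex. Applied to the graphs $\cG_u(b,c)$, this shows that the $\tau_B$, for the classes of $b$ and of $c$, generate $\Mod(C)/\Mod_0$. Therefore
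\begin{equation}\label{Product}
\Mod(C)\subset U_cU_b.
\end{equation}

\emph{Step 2: the canonical bases are independent over $A$.} Let $e_b$ and $e_c$ be finite tuples from $\Cb(b/C)$ and $\Cb(c/C)$. They are fixed by $U_b$ and $U_c$ respectively.

They are also unanchored. Indeed, $\mu$ acts on each $S_j$ by a conjugation, so it extends to an automorphism of $N_b*F=(C*F)*_\cS K_b$ fixing $K_b$. It thus preserves $\tp(b/C*F)$. This type is a nonforking extension of $\tp(b/C)$, since the basis of $F$ is generic over $N_b$. Hence $\mu(e_b)=e_b$, and similarly $\mu(e_c)=e_c$.

Let $O$ be the $\Aut^0(C)$-orbit of $e_b$, and let $O'$ be its orbit under the stabilizer of $e_c$. Apply Lemma \ref{Orbits}(2) to $e_b$ and to the pair $(e_b,e_c)$. It shows that $O$ is definable over $\bar A$ and that $O'$ is definable over $\bar Ae_c$. Being single orbits, they isolate the types of $e_b$ over these sets. By \eqref{Product} we have
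\[ \Mod(C)\cdot e_b\subset U_c\cdot e_b\subset O'. \]
Since $\Mod(C)$ has finite index in $\Aut^0(C)$, finitely many translates of $O'$ cover $O$. A nonforking extension of $\tp(e_b/\bar A)$ to $C$ contains one of these translates. So $O'$ does not fork over $\bar A$, and $e_b\ind_{\bar A}e_c$. As $\bar A\subset\acl(A)$, finite character gives $\Cb(b/C)\ind_A\Cb(c/C)$.

\emph{Step 3: conclusion.} Write $B_b=\Cb(b/C)$ and $B_c=\Cb(c/C)$. From $c\ind_{AB_c}C$ and Step 2 we get $c\ind_AB_b$. From $b\ind_{AB_b}C$ and $b\ind_Cc$ we get $b\ind_{AB_b}c$. By transitivity, $b\ind_Ac$.
\end{proof}

\section{Proving forking}

We first show that ties are visible in the algebraic closure. Fix a cyclic vertex $u$ of $\cS$ and a lift of it with stabilizer $\langle z\rangle$. For each edge $\varepsilon$ of $\cS$ at $u$, choose a lift at this vertex. Let $r_\varepsilon$ be a generating tuple for the stabilizer of its rigid endpoint.

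\begin{lemma}\label{Tied}
If $\varepsilon$ and $\varepsilon'$ are tied by $b$, then $[z,r_\varepsilon,r_{\varepsilon'}]\in\acl(Ab)$.
\end{lemma}

\begin{proof}
Conjugate the component of $\cS$ containing $u$ into a factor of $K_b$. By the definition of ties, there is an integer $p$ such that the tuple $r=(r_\varepsilon,z^pr_{\varepsilon'}z^{-p})$ lies in a rigid vertex group of $\Lambda_b$.

The group $\Aut^0(K_b)$ fixes $\langle A,b\rangle$. By Lemma \ref{Orbits}(1) for $C$, a finite index subgroup of it acts by a conjugation on each vertex group of $\cS$. Now $\Lambda_b$ is the canonical JSJ decomposition relative to these groups. By \cite[Section 4]{GL1}, a further finite index subgroup therefore acts by a conjugation on each rigid vertex group of $\Lambda_b$. So $[r]$ has finite orbit. It is unanchored, so Lemma \ref{Orbits} for $K_b$ gives $[r]\in\acl(Ab)$. Finally, $z$ is the unique root of given order of a word in $r_\varepsilon$. Hence $[z,r_\varepsilon,r_{\varepsilon'}]$ is definable from $[r]$.
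\end{proof}

Next we define the imaginary which detects a cycle. Consider tuples $(z,r_1,\dots,r_{2m})$ with $z\neq1$. Declare two of them equivalent if one is obtained from the other by a simultaneous conjugation together with a substitution
\[ r_i\mapsto y_ir_iy_i^{-1},\qquad\text{where } [y_i,z]=1 \text{ and } y_1y_2^{-1}y_3y_4^{-1}\cdots y_{2m}^{-1}=1. \]
Centralizers are abelian, so this is a $\emptyset$-definable equivalence relation. Write $\xi(z,r_1,\dots,r_{2m})$ for the class.

\begin{lemma}\label{Xi}
The imaginary $\xi=\xi(z,r_1,\dots,r_{2m})$ is definable from the $m$ classes $[z,r_{2i-1},r_{2i}]$. It is also definable from the $m$ classes $[z,r_{2i},r_{2i+1}]$, with indices taken modulo $2m$. If each $r_i$ contains an element which does not commute with $z$, then the imaginaries $\xi(z,z^pr_1z^{-p},r_2,\dots,r_{2m})$, for $p\in\Z$, are distinct.
\end{lemma}

\begin{proof}
Suppose two tuples have the same classes $[z,r_{2i-1},r_{2i}]$, and conjugate them so that they have the same $z$. They then differ by a substitution with $y_{2i-1}=y_{2i}$ for all $i$, and the alternating product is trivial. The other pairing is similar. Under the last hypothesis, two tuples with the same $z$ which differ by a substitution determine the $y_i$. A simultaneous conjugation fixing $z$ does not change their alternating product, and this product detects $p$.
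\end{proof}

\begin{proposition}\label{Cycle}
If some $\cG_u(b,c)$ contains a cycle, then $b$ forks with $c$ over $A$.
\end{proposition}

\begin{proof}
There are distinct edges $\varepsilon_1,\dots,\varepsilon_{2m}$ at $u$ such that $b$ ties $\varepsilon_{2i-1}$ to $\varepsilon_{2i}$, and $c$ ties $\varepsilon_{2i}$ to $\varepsilon_{2i+1}$. Let $\xi=\xi(z,r_{\varepsilon_1},\dots,r_{\varepsilon_{2m}})$. By Lemmas \ref{Tied} and \ref{Xi}, it lies in $\acl(Ab)\cap\acl(Ac)$. Up to a simultaneous conjugation, $\tau_{\varepsilon_1}^p$ conjugates $r_{\varepsilon_1}$ by $z^p$ and fixes the other entries. So $\xi$ has infinite orbit under $\Mod(C)$, and $\xi\notin\acl(A)$. Fact \ref{Forking}(1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainPrecise}]
By Fact \ref{Types}, condition (ii) says that $\langle A,b,c\rangle$ has the same type in $G$ and in $D$. So if (i) and (ii) hold, Proposition \ref{Independence} gives $b\ind_Ac$.

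Conversely, suppose that $b\ind_Ac$. Condition (i) holds by Proposition \ref{Cycle}. Choose a hyperbolic $N\prec\cU$ containing $G$, $K_b$ and $K_c$. By Lemma \ref{Models}, the group $N'=C'*_\cS N$ is an elementary extension of $G$, $C'$, $N_b$ and $N_c$. Embed $N'$ and $\Omega$ elementarily over $C'$ in a common model, and let $b^*,c^*$ be the copies of $b,c$ coming from $\Omega$.

The tuples $b$ and $b^*$ have the same type over $C'$, since both types can be computed in $N_b$. The same holds for $c$ and $c^*$. As $C'$ is a model containing $A$, these types agree over $\acl(A)$. Moreover $b^*\ind_Ac^*$ by Proposition \ref{Independence}. Fact \ref{Forking}(1) now gives $\tp(bc/A)=\tp(b^*c^*/A)$. Since $D\prec\Omega$, this is (ii).
\end{proof}

Together with Lemma \ref{Normalize}, this proves Theorem \ref{Main}. We end with the example announced in the introduction. It uses nothing proved above except Lemma \ref{Xi}.

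\begin{example}\label{Counter}
Let $w(z,a)$ be a cyclically reduced word which is not a proper power and contains every reduced word of length three. The free group on $z,a$ has no free or cyclic splitting relative to $w$ \cite{CM}. Let $\F_A$ be free on $z,a_1,\dots,a_4,t_1,t_2,t_3$, and set $t_4=1$. Put
\[ R_i=\langle z,a_i\rangle,\qquad w_i=w(z,a_i),\qquad A=\langle t_iw_it_i^{-1}: 1\leq i\leq4\rangle. \]

The group $\F_A$ splits as follows. There is a vertex $v_A$ carrying $A$, joined to each $R_i$ through a cyclic vertex $\langle w_i\rangle$. There is one more cyclic vertex $\langle z\rangle$, joined to each $R_i$ by an edge $\varepsilon_i$. By the choice of $w$, every vertex group is elliptic in every free or cyclic splitting relative to $A$. So $\F_A$ is freely indecomposable relative to $A$, and this splitting is a JSJ decomposition. It is its own tree of cylinders, so it is the canonical one.

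Let $\F=\F_A*\langle s_1,\dots,s_4\rangle$, and consider the tuples
\[ b=\bigl(s_1(z,a_1,a_2)s_1^{-1},\ s_3(z,a_3,a_4)s_3^{-1}\bigr),\qquad
   c=\bigl(s_2(z,a_2,a_3)s_2^{-1},\ s_4(z,a_4,a_1)s_4^{-1}\bigr). \]
Join $v_A$ to each $R_i$ by a trivially stabilized edge $f_i$ with stable letter $s_i$. The result is a normalized JSJ decomposition of $\F$ in the sense of \cite{PS2}. The blocks of $Ab$ are $f_1\cup\varepsilon_1\cup\varepsilon_2$ and $f_3\cup\varepsilon_3\cup\varepsilon_4$. Those of $Ac$ are $f_2\cup\varepsilon_2\cup\varepsilon_3$ and $f_4\cup\varepsilon_4\cup\varepsilon_1$. A block of $Ab$ meets a block of $Ac$ in the vertex $v_A$ and a single edge $\varepsilon_i$. This is a disjoint union of envelopes of rigid vertices, so the criterion of \cite{PS2} is satisfied.

However, $\xi=\xi(z,a_1,a_2,a_3,a_4)$ lies in $\dcl(b)\cap\dcl(c)$ by Lemma \ref{Xi}. The automorphisms given by $a_1\mapsto z^pa_1z^{-p}$ and $t_1\mapsto t_1z^{-p}$ fix $A$, and they send $\xi$ to infinitely many distinct imaginaries. Hence $b$ forks with $c$ over $A$.
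\end{example}

\end{document}
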